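\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dem}{\textnormal{\textsc{DemFairCut}}}
\newcommand{\ind}{\textnormal{\textsc{IndFairCut}}}
\newcommand{\rat}{\textnormal{\textsc{RatioCut}}}
\newcommand{\sbm}{\textnormal{\textsc{SB-MinCC}}}

\begin{document}

\title{Fair Disaster Containment with Sublogarithmic Ratios}
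\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fair disaster containment, a cheap set of edges must cut off from a source a prescribed share of each of $\gamma$ groups of vertices, or must cut off each vertex with a prescribed probability. The best known approximation ratio has been $O(\log n)$, even for a single group. We give an $O(\log^{3/4} n\cdot\log\gamma)$-approximation for up to $O(\log n/\log\log n)$ groups, and an $O(\log^{3/4} n)$-approximation for the probabilistic version. Both satisfy every constraint exactly. The main tool is a new rounding of the semidefinite relaxation of small-set expansion, which loses only $O(\log^{3/4}n)$ at every set size. For arbitrarily many groups, we determine the best bicriteria ratio up to an additive $2$, and we show under the Unique Games Conjecture that there is no true $O(\log n+\log\gamma)$-approximation.
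\end{abstract}

\section{Introduction}\label{sec:intro}

Consider an undirected graph $G=(V,E)$ on $n$ vertices, with edge costs $w_e\ge 0$ and a source $s\in V$. A disaster starts at $s$ and reaches everything connected to it. A cut $F\subseteq E$ \emph{protects} the vertices that have no path to $s$ in $(V,E\setminus F)$, and it costs $w(F)$.\footnote{For a vector $a$ and an index set $S$, we write $a(S)$ for the sum of the entries in $S$. The indicator vector of $S$ is $\one_S$, and $[k]=\{1,\dots,k\}$. Inside $O(\cdot)$, read $\log\gamma$ as $\log(\gamma+1)$.} The basic problem, \sbm{}, asks for a cheapest cut that protects at least $T$ vertices. Dinitz, Srinivasan, Tsepenekas and Vullikanti~\cite{DSTV} introduced two fair versions of it.

\medskip\noindent
\dem{}: We are given possibly overlapping groups $V_1,\dots,V_\gamma\subseteq V$ of sizes $n_1,\dots,n_\gamma$, and fractions $f_1,\dots,f_\gamma\in(0,1]$. We seek a cheapest cut that protects at least $f_hn_h$ vertices of $V_h$ for every $h\in[\gamma]$.

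\medskip\noindent
\ind{}: We are given a target $T$ and a probability $p_v$ for every $v\ne s$. We seek an efficiently sampleable distribution over cuts that each protect at least $T$ vertices, under which every $v$ is protected with probability at least $p_v$. The largest cost of a cut in the support is to be minimized.

\medskip
An algorithm for \dem{} is \emph{$(\rho,1-\epsilon)$-bicriteria} if its cut costs at most $\rho\cdot OPT$ and protects at least $(1-\epsilon)f_hn_h$ vertices of each group. Let $f=\min_h f_h$. The results of~\cite{DSTV} are $O(\log n)$-approximations for \ind{} and for \dem{} with constant $\gamma$, and an $\big(O(\frac{\log n\log\gamma}{\epsilon^2f}),1-\epsilon\big)$-bicriteria algorithm for arbitrary $\gamma$. Each of the three pays a factor $\log n$ for embedding $G$ into trees. We improve all three.

\begin{observation}\label{obs:sets}
Let $\delta(S)$ be the set of edges leaving $S\subseteq V\setminus\{s\}$, and let $\partial(S)=w(\delta(S))$. The cut $\delta(S)$ protects $S$, and a cut that protects exactly $S$ contains $\delta(S)$. So we may regard a solution as a set $S\subseteq V\setminus\{s\}$ of cost $\partial(S)$. This cost satisfies $\partial(S\cup S')\le\partial(S)+\partial(S')$.
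\end{observation}

Infeasible instances and instances with $OPT=0$ are easy to recognize, so our algorithms ignore them. They also discard edges of cost zero. As is customary, we treat semidefinite programs as being solved exactly.

\subsection{Contribution and Outline}

Our main result is an $O(\log^{3/4}n\cdot\log\gamma)$-approximation for \dem{} with $\gamma=O(\log n/\log\log n)$. It violates no constraint and runs in expected polynomial time. To our knowledge, no $o(\log n)$-approximation was known even for \sbm{}, which is the case $\gamma=1$, $V_1=V$.

In Section~\ref{sec:red} we reduce \dem{} to \rat{}, the problem of finding a set with a small ratio of cost to coverage. The reduction meets all requirements exactly and loses only a factor $O(\log\gamma)$.

In Section~\ref{sec:ratio} we round a semidefinite relaxation of \rat{} in two stages. The first stage, which is the new one, uses a random walk to find pieces that are too large by a factor of at most $\gamma e^{O(L)}$, at a loss of $O(\log n/\sqrt L)$. The second stage cuts these pieces down with a known procedure, at a loss of $O(\sqrt{(L+\log\gamma)\log n})$. The exponent $3/4$ comes from taking $L=\sqrt{\log n}$. As a by-product we get an $O(\log^{3/4}n)$-approximation for small-set expansion at every set size, with the size bound exceeded by a constant factor (Corollary~\ref{cor:sse}).

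In Section~\ref{sec:dem} we derive the main result (Theorem~\ref{thm:main}) and then turn to arbitrary $\gamma$. We give a $\big(1+\frac{1-f}{\epsilon f},1-\epsilon\big)$-bicriteria algorithm, which removes both logarithms from the bound of~\cite{DSTV}, and we show that its ratio is optimal up to an additive $2$. We also record a true $O(\log n\log\gamma)$-approximation, and prove under the Unique Games Conjecture that the product cannot be replaced by a sum.

In Section~\ref{sec:ind} we give an $O(\log^{3/4}n)$-approximation for \ind{}.

In view of the $O(\sqrt{\log n})$-approximation for sparsest cut~\cite{ARV}, the natural goal is a polynomial-time $O(\sqrt{\log n}\log\gamma)$-approximation for every $\gamma$. We fall short of it in two respects: our exponent is $3/4$, and our sublogarithmic algorithm takes time exponential in $\gamma$. We leave both gaps open.

\subsection{Motivating Examples}

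Suppose that a health authority closes transport links to contain an outbreak, and must shield a fixed share of each of five age groups. The number of groups is constant, and a plan that misses a share is unacceptable. The best guarantee for this situation drops from $O(\log n)$ to $O(\log^{3/4}n)$.

Suppose instead that each of many services in a computer network needs one of its replicas to be isolated from an infected machine. Then $f_h=1/n_h$, so a ratio that depends on $1/f$ can be polynomial in $n$. Here one wants a true approximation. Our lower bound in Theorem~\ref{thm:sum} uses instances of exactly this kind.

\subsection{Related Work}

Early algorithms for \sbm{} appear in~\cite{ST,HKPS}. The ratio $O(\log n)$ of~\cite{DSTV} rests on R\"acke's trees~\cite{Racke}. Duan~\cite{Duan} recently obtained the same ratio for one group of terminals, and asked whether it can be beaten while the quota is met exactly. Theorem~\ref{thm:main} answers this question.

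For small-set expansion with size bound $k$, R\"acke's trees give $O(\log n)$. Bansal et al.~\cite{BFK} give a bicriteria ratio of $O(\sqrt{\log n\log(n/k)})$, which is again $\Theta(\log n)$ when $k\le n^{0.99}$. Bicriteria ratios logarithmic in $k$, or in the number of edges cut, are also known; see~\cite{ALLS}. We use a relaxation from~\cite{BFK}, and our second stage is their application of the orthogonal separators of~\cite{CMM}.

Our first stage combines two earlier ideas. One is the random-walk argument of Arora, Barak and Steurer~\cite{ABS}, which finds a small sparse set when there are many small Laplacian eigenvalues. The other is the structure theorem for squared Euclidean metrics~\cite{ARV,Lee}. We need a version of that theorem in which the new vectors stay close to the old ones, and we prove it directly. Gaussian maxima over neighborhoods also drive the proof of the structure theorem in~\cite{Rothvoss}, and Steiner points of nested convex sets are used in a related way in~\cite{BKLLS}.

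The pattern of Section~\ref{sec:red}, which buys the heavy elements and then rounds or separates, comes from work on knapsack-cover inequalities~\cite{CFLP,BGKR,IV}. In particular, the ratio $O(\log n\log\gamma)$ also follows by combining the tree reduction of~\cite{DSTV} with the algorithm of~\cite{IV}, so we do not claim that bound as new. Our bicriteria algorithm extends the threshold rounding of~\cite{HKPS} to several groups.

\section{Reduction to Ratio Instances}\label{sec:red}

For $y\in\mathbb R^V$ let $\partial(y)=\sum_{uv\in E}w_{uv}|y_u-y_v|$. This function is convex, and $\partial(\one_S)=\partial(S)$. We start with a standard fact.

\begin{lemma}\label{lem:thr}
Given $y\in[0,1]^V$ with $y_s=0$, and $\theta\in(0,1]$, we can efficiently find $A\subseteq V\setminus\{s\}$ such that $\partial(A)\le\partial(y)/\theta$ and $y_v<\theta$ for all $v\notin A$.
\end{lemma}

\begin{proof}
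We have $\int_0^\theta\partial(\{v:y_v\ge t\})\,dt\le\partial(y)$. Take the cheapest of these sets with $t\in(0,\theta]$.
\end{proof}

The auxiliary problem is the following.

\medskip\noindent
\rat{}: We are given $G,w,s$, vectors $a_1,\dots,a_\gamma\in\mathbb Q_{\ge0}^V$ and a number $\phi>0$. The \emph{coverage} of $S\subseteq V\setminus\{s\}$ is $c(S)=\sum_{h}\min\{1,a_h(S)\}$. We call $S$ \emph{$\phi$-cheap} if $c(S)>0$ and $\partial(S)\le\phi\, c(S)$. The goal is to find a $\phi$-cheap set.

\begin{definition}
For $\alpha\ge1$, an algorithm for \rat{} is \emph{$\alpha$-approximate} if it either returns an $\alpha\phi$-cheap set or correctly reports that no $\phi$-cheap set exists.
\end{definition}

A greedy algorithm that always aims at the remaining requirements may only halve them in each round, and so it can lose an extra factor $\log n$. Algorithm~\ref{alg:greedy} keeps its targets fixed. If it gets stuck, then every good solution overlaps heavily with the vertices chosen so far, and this yields a separating hyperplane. For a budget $B>0$, let $P(B)$ be the convex hull of the vectors $\one_S$, over all feasible solutions $S$ of \dem{} with $\partial(S)\le B$.

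\begin{algorithm}[ht]
Compute $A$ from $y$ by Lemma~\ref{lem:thr} with $\theta=1/2$\;
Set $C\gets\emptyset$, and $r_h\gets\lceil f_hn_h\rceil-|A\cap V_h|$ for all $h\in[\gamma]$\;
\While{$H=\{h:|C\cap V_h|<r_h\}$ is nonempty}{
Set $a_h\gets\one_{V_h\setminus(A\cup C)}/r_h$ for $h\in H$, and $a_h\gets0$ for $h\notin H$\;
Run an $\alpha$-approximate algorithm for \rat{} with $\phi=2B/|H|$\;
\eIf{it returns a set $U$}{$C\gets C\cup(U\setminus A)$\;}{
\Return the inequality $\sum_{h\in H}z(C\cap V_h)/r_h\ge|H|/2$ in the variable $z\in\mathbb R^V$\;}
}
\Return $A\cup C$\;
\caption{Rounding or separating a point $y$}\label{alg:greedy}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Let $y\in[0,1]^V$ satisfy $y_s=0$ and $\partial(y)\le B$. Within $n$ iterations, Algorithm~\ref{alg:greedy} returns either a feasible solution of cost $O(\alpha\log\gamma)B$, or an inequality that is valid for $P(B)$ and violated by $y$.
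\end{lemma}

\begin{proof}
Every set $U$ has positive coverage, so it enlarges $C$. This bounds the number of iterations.

Suppose that an inequality is returned. Since $C\cap A=\emptyset$, each $h\in H$ has $y(C\cap V_h)\le|C\cap V_h|/2<r_h/2$. So $y$ violates the inequality. Now let $S$ be feasible with $\partial(S)\le B$. It is not $\phi$-cheap, so $c(S)<|H|/2$. It also contains at least $r_h$ vertices of $V_h\setminus A$. Hence
\[
\frac{|H|}2>c(S)\ge\sum_{h\in H}\Big(1-\frac{|S\cap C\cap V_h|}{r_h}\Big),
\]
and $\one_S$ satisfies the inequality.

Otherwise the output is feasible, and it is the union of $A$ and the sets $U$. We have $\partial(A)\le2B$, and each $U$ satisfies
\[
\partial(U)\le\frac{2\alpha B}{|H|}\sum_{h\in H}\min\{1,a_h(U)\}.
\]
Fix $h$. Before the last iteration in which $h\in H$, the numbers $a_h(U)$ add up to $|C\cap V_h|/r_h<1$. So the terms $\min\{1,a_h(U)\}$ add up to at most $2$ over the whole run. List the groups in the reverse of the order in which they leave $H$. While the $i$-th one is in $H$, we have $|H|\ge i$. The sets $U$ therefore cost at most $4\alpha B\sum_{i=1}^\gamma1/i$ in total.
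\end{proof}

\begin{lemma}\label{lem:red}
Polynomially many calls to an $\alpha$-approximate algorithm for \rat{} with $\gamma$ vectors suffice to compute an $O(\alpha\log\gamma)$-approximation for \dem{}.
\end{lemma}

\begin{proof}
Run the ellipsoid method on $P(B)$. If a query point $y$ violates $y\in[0,1]^V$, $y_s=0$ or $\partial(y)\le B$, then a separating inequality is immediate. Otherwise we apply Lemma~\ref{lem:greedy}, and we stop if it gives a solution. The polytope has $0/1$ vertices and all inequalities have polynomial bit length. So after polynomially many queries we either have a solution or know that $P(B)=\emptyset$~\cite{GLS}. We start with $B=\min_ew_e\le OPT$ and double $B$ until a solution is found. This happens for some $B\le2\,OPT$.
\end{proof}

\section{A Sublogarithmic Algorithm for \rat{}}\label{sec:ratio}

We first treat the case in which the desired set covers no group more than fully. Fix $q_1,\dots,q_\gamma\in\mathbb Q^V_{\ge0}$ and let $m=\sum_hq_h$. The following program, called SDP$(q,\phi)$, has a vector $x_v\in\mathbb R^n$ for each $v\in V$. We write $d(u,v)=\|x_u-x_v\|^2$.
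\begin{align}
&x_s=0,\qquad d(u,v)\le d(u,z)+d(z,v)&&\forall u,v,z\in V\label{sdp:tri}\\
&\sum_{u\in V}q_h(u)\ip{x_u}{x_v}\le\|x_v\|^2&&\forall v\in V,\ h\in[\gamma]\label{sdp:spread}\\
&\sum_{v\in V}m_v\|x_v\|^2=1,\qquad\sum_{uv\in E}w_{uv}\,d(u,v)\le\phi\label{sdp:obj}
\end{align}

\begin{observation}\label{obs:relax}
Suppose that $S\subseteq V\setminus\{s\}$ has $m(S)>0$, $\partial(S)\le\phi\,m(S)$, and $q_h(S)\le1$ for all $h$. Then the one-dimensional vectors $x_v=\one_S(v)/\sqrt{m(S)}$ are feasible for SDP$(q,\phi)$.
\end{observation}

Fix any feasible solution. The triangle inequalities that involve $s$ give
\begin{equation}\label{eq:basic}
\ip{x_u}{x_v}\ge0\qquad\text{and}\qquad\big|\|x_u\|^2-\|x_v\|^2\big|\le d(u,v).
\end{equation}
Let $E[X]$ denote the set of edges inside $X$. We begin by passing to vectors of nearly equal length.

\begin{lemma}\label{lem:scale}
We can efficiently find $X\subseteq V\setminus\{s\}$ with $m(X)>0$, and scale all vectors by a common factor, so that $1\le\|x_v\|^2\le2$ for all $v\in X$ and
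\begin{equation}\label{eq:X}
\partial(X)+\sum_{uv\in E[X]}w_{uv}\,d(u,v)\le5\phi\,m(X).
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ let $X_t=\{v:\|x_v\|^2/2\le t\le\|x_v\|^2\}$. By~\eqref{sdp:obj} we have $\int_0^\infty m(X_t)\,dt=1/2$. By~\eqref{eq:basic}, the values of $t$ for which $X_t$ separates $u$ from $v$ have measure at most $\frac32d(u,v)$. The integral of $1/t$ over the values with $u,v\in X_t$ is at most $\ln2<1$. Hence
\[
\int_0^\infty\Big(\partial(X_t)+\frac1t\sum_{uv\in E[X_t]}w_{uv}\,d(u,v)\Big)dt\le\frac52\phi.
\]
So for some $t$ with $m(X_t)>0$, the integrand is at most $5\phi\,m(X_t)$. Take $X=X_t$ and divide all squared lengths by $\min_{v\in X}\|x_v\|^2$, which is at least $t$. There are only $O(n)$ distinct sets $X_t$ to try.
\end{proof}

From now on we use the scaled vectors, which still satisfy~\eqref{sdp:tri}, \eqref{sdp:spread} and~\eqref{eq:basic}. We put $\psi=5\phi$ and $\mu=m(X)$.

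\subsection{Cutting $X$ into Moderately Small Pieces}

The distance $\|x_u-x_v\|=\sqrt{d(u,v)}$ is much larger than $d(u,v)$ on short edges. The next lemma repairs this while keeping each vector correlated with the original one. It is used only in the analysis.

\begin{lemma}\label{lem:smooth}
There are vectors $\tilde x_v$ for $v\in X$, and a positive $\kappa=O(\sqrt{\log n})$, such that for all $u,v\in X$,
\[
\|\tilde x_v\|^2\le2,\qquad\ip{x_v}{\tilde x_v}\ge\tfrac12,\qquad\|\tilde x_u-\tilde x_v\|\le\kappa\,d(u,v).
\]
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\mathbb R^n$. For $r\ge0$ define
\[
\Gamma_r(v)=\max_{u\in X:\ d(u,v)\le r}\ip{g}{x_u},\qquad
\bar\Gamma(v)=4\int_0^{1/4}\Gamma_r(v)\,dr,\qquad
\tilde x_v=\E\big[\bar\Gamma(v)\,g\big].
\]
As a function of $g$, $\Gamma_r(v)$ is Lipschitz, and its gradient is almost everywhere one of the vectors $x_u$ with $u\in X$ and $d(u,v)\le r$. Gaussian integration by parts gives $\E[\Gamma_r(v)\,g]=\E[\nabla\Gamma_r(v)]$. (This is the Steiner point of the convex hull of those vectors.) So $\tilde x_v$ is a convex combination of vectors $x_u$ with $u\in X$ and $\|x_u-x_v\|\le1/2$. It follows that $\|\tilde x_v\|^2\le2$ and $\ip{x_v}{\tilde x_v}\ge\|x_v\|^2-\|x_v\|/2\ge1/2$.

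Now let $\Delta=d(u,v)$ and $\Gamma^*=\max_{z\in X}|\ip g{x_z}|$. The triangle inequality~\eqref{sdp:tri} gives $\Gamma_r(u)\le\Gamma_{r+\Delta}(v)$. Therefore
\[
\bar\Gamma(u)-\bar\Gamma(v)\le4\int_{1/4}^{1/4+\Delta}\Gamma_r(v)\,dr-4\int_0^\Delta\Gamma_r(v)\,dr\le8\Delta\Gamma^*,
\]
and by symmetry $|\bar\Gamma(u)-\bar\Gamma(v)|\le8\Delta\Gamma^*$. For every unit vector $e$, Cauchy--Schwarz yields
\[
\ip e{\tilde x_u-\tilde x_v}=\E\big[(\bar\Gamma(u)-\bar\Gamma(v))\ip eg\big]\le8\Delta\sqrt{\E[(\Gamma^*)^2]}.
\]
Finally $\E[(\Gamma^*)^2]=O(\log n)$, because $\Gamma^*$ is the largest absolute value among at most $n$ centered Gaussians of variance at most $2$.
\end{proof}

We give each edge $uv\in E[X]$ a positive length, and each vertex $v\in X$ a positive volume:
\[
\ell_{uv}=d(u,v)+\frac{\psi\mu}{|E|\,w_{uv}},\qquad
\nu_v=m_v+\frac\mu n+\frac1\psi\sum_{u:\,uv\in E[X]}w_{uv}\ell_{uv}.
\]
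By~\eqref{eq:X},
\begin{equation}\label{eq:vol}
\sum_{e\in E[X]}w_e\ell_e\le2\psi\mu\qquad\text{and}\qquad\nu(X)\le6\mu.
\end{equation}

Pieces will be removed from $X$ one at a time. Let $Y\subseteq X$ be the set that remains, and suppose that $m(Y)\ge\mu/2$. For functions on $Y$ define
\[
\ip\eta{\eta'}_\nu=\sum_{v\in Y}\nu_v\eta_v\eta'_v,\qquad
(\mathcal L\eta)_v=\frac1{\psi\nu_v}\sum_{u:\,uv\in E[Y]}\frac{w_{uv}}{\ell_{uv}}(\eta_v-\eta_u).
\]
The operator $\mathcal L$ is self-adjoint for this inner product, and its quadratic form is
\[
\mathcal E(\eta)=\ip\eta{\mathcal L\eta}_\nu=\frac1\psi\sum_{uv\in E[Y]}\frac{w_{uv}}{\ell_{uv}}(\eta_u-\eta_v)^2.
\]
On vector-valued functions, operators act coordinate by coordinate, and $\ip\cdot\cdot_\nu$ and $\mathcal E$ are summed over the coordinates.

Our random walk makes $J$ steps with the operator $W$, where
\[
W=(I+\tau\mathcal L)^{-1},\qquad\tau=1/\lceil(\log_2n)^{3/2}\rceil,\qquad J=\lceil\log_2(6n)\rceil.
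\]
The operator $W$ is self-adjoint, has eigenvalues in $(0,1]$, and fixes the constant functions. It also preserves nonnegativity. Indeed, at a vertex $v$ where $W\eta$ is smallest we have $(\mathcal LW\eta)_v\le0$, and so $(W\eta)_v\ge\eta_v$. For $u\in Y$ let
\[
\omega^u_j=W^j(\one_{\{u\}}/\nu_u).
\]
Then $\omega_j^u\ge0$, $\ip{\omega^u_j}{\one_Y}_\nu=1$, and $\|\omega^u_j\|_\nu$ is nonincreasing in $j$. We show that the walk stays concentrated for some starting vertex.

\begin{lemma}\label{lem:walk}
The number $b=\max_{u\in Y}\|\omega_J^u\|_\nu^2$ satisfies $1/b\le\gamma\,e^{O(\sqrt{\log n})}$.
\end{lemma}

\begin{proof}
Consider the vector-valued function $\xi_v=(m_v/\nu_v)\,x_v$ on $Y$. We have $W^J\xi=\sum_{u\in Y}m_u\,\omega^u_J\,x_u$. Since all inner products $\ip{x_u}{x_v}$ are nonnegative, summing~\eqref{sdp:spread} over $h$ gives
\begin{equation}\label{eq:upper}
\|W^J\xi\|_\nu^2=\sum_{u,v\in Y}m_um_v\ip{\omega_J^u}{\omega_J^v}_\nu\ip{x_u}{x_v}
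\le b\sum_{v\in Y}m_v\,\gamma\|x_v\|^2\le2\gamma b\,m(Y).
\end{equation}

For a lower bound we compare $\xi$ with the restriction of $\tilde x$ to $Y$. We use Lemma~\ref{lem:smooth} and~\eqref{eq:vol}, together with $m_v\le\nu_v$, $d(u,v)\le\ell_{uv}$ and $\mu\le2m(Y)$. They give
\[
\|\xi\|_\nu^2\le2m(Y),\qquad\|\tilde x\|_\nu^2\le24m(Y),\qquad\ip\xi{\tilde x}_\nu\ge\frac{m(Y)}2,\qquad\mathcal E(\tilde x)\le4\kappa^2m(Y).
\]
Let $\lambda=128\kappa^2$, and let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $\mathcal L$ with eigenvalue at most $\lambda$. Then $\|(I-\Pi)\tilde x\|_\nu^2\le\mathcal E(\tilde x)/\lambda\le m(Y)/32$. By Cauchy--Schwarz,
\[
\ip{\Pi\xi}{\tilde x}_\nu=\ip\xi{\tilde x}_\nu-\ip\xi{(I-\Pi)\tilde x}_\nu\ge\frac{m(Y)}2-\frac{m(Y)}4=\frac{m(Y)}4.
\]
A second application of Cauchy--Schwarz gives $\|\Pi\xi\|_\nu^2\ge m(Y)/384$. Hence
\[
\|W^J\xi\|_\nu^2\ge(1+\tau\lambda)^{-2J}\|\Pi\xi\|_\nu^2\ge e^{-2J\tau\lambda}\,\frac{m(Y)}{384}.
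\]
Comparing this with~\eqref{eq:upper}, we get $1/b\le768\gamma\,e^{2J\tau\lambda}$. Both $J$ and $\lambda$ are $O(\log n)$, so $J\tau\lambda=O(\sqrt{\log n})$.
\end{proof}

\begin{lemma}\label{lem:piece}
We can efficiently find a nonempty $U\subseteq Y$ with $\nu(U)\le4/b$, such that the edges between $U$ and $Y\setminus U$ cost at most $\psi\sqrt{2/\tau}\,\nu(U)$.
\end{lemma}

\begin{proof}
Take a starting vertex that attains $b$, and drop it from the notation. Every volume is at least $\mu/n$, so $\|\omega_0\|_\nu^2\le n/\mu$. By Cauchy--Schwarz, $\|\omega_J\|_\nu^2\ge1/\nu(Y)\ge1/(6\mu)$. Since $2^J\ge6n$, some $j\in[J]$ has $\|\omega_{j-1}\|_\nu^2\le2\|\omega_j\|_\nu^2$. Put $\beta=\|\omega_j\|^2_\nu\ge b$. From $\omega_{j-1}=\omega_j+\tau\mathcal L\omega_j$ we get $2\beta\ge\beta+2\tau\mathcal E(\omega_j)$, that is, $\mathcal E(\omega_j)\le\beta/(2\tau)$.

Let $\eta=\max\{\omega_j-\beta/4,0\}$. By Markov's inequality, its support has volume at most $4/\beta\le4/b$. Pointwise we have $\eta^2\ge\omega_j^2-\beta\omega_j/2$, so $\|\eta\|_\nu^2\ge\beta/2$. Truncation does not increase $\mathcal E$, and therefore $\mathcal E(\eta)\le\|\eta\|_\nu^2/\tau$. By Cauchy--Schwarz and the definition of $\nu$,
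\begin{align*}
\sum_{uv\in E[Y]}w_{uv}|\eta_u^2-\eta_v^2|
&\le\Big(\sum_{uv\in E[Y]}\frac{w_{uv}}{\ell_{uv}}(\eta_u-\eta_v)^2\Big)^{1/2}\Big(\sum_{uv\in E[Y]}w_{uv}\ell_{uv}(\eta_u+\eta_v)^2\Big)^{1/2}\\
&\le\big(\psi\,\mathcal E(\eta)\big)^{1/2}\big(2\psi\|\eta\|_\nu^2\big)^{1/2}\le\psi\sqrt{2/\tau}\,\|\eta\|_\nu^2.
\end{align*}
Let $U_t=\{v\in Y:\eta_v^2>t\}$. The left side is the integral over $t>0$ of the cost of the edges between $U_t$ and $Y\setminus U_t$, while $\|\eta\|_\nu^2=\int_0^\infty\nu(U_t)\,dt$. So some nonempty $U_t$ is as required. To find it we only need to invert a matrix and scan level sets.
\end{proof}

\begin{corollary}\label{cor:pieces}
We can efficiently find disjoint sets $U_1,\dots,U_k\subseteq X$ with
\[
\sum_im(U_i)\ge\frac\mu2,\qquad\max_im(U_i)\le\gamma\,e^{O(\sqrt{\log n})},\qquad\sum_i\partial(U_i)\le O(\log^{3/4}n)\,\phi\mu.
\]
\end{corollary}

\begin{proof}
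Start with $Y=X$. While $m(Y)\ge\mu/2$, remove from $Y$ the set given by Lemma~\ref{lem:piece}. The lengths and volumes stay fixed throughout. The first claim holds at termination. The second follows from Lemma~\ref{lem:walk} and $m\le\nu$. An edge of $E[X]$ that leaves some piece is paid for when its first endpoint is removed, and it leaves at most two pieces. So $\sum_i\partial(U_i)\le\partial(X)+2\psi\sqrt{2/\tau}\,\nu(X)$, and the third claim follows from~\eqref{eq:X} and~\eqref{eq:vol}.
\end{proof}

\subsection{Rounding Inside the Pieces}

We use the orthogonal separators of Chlamt\'a\v c, Makarychev and Makarychev, in the form given in~\cite[Section~2]{BFK} with separation threshold $1/2$.

\begin{theorem}[\cite{CMM,BFK}]\label{thm:cmm}
Let $x_v$, $v\in X$, be at most $n$ vectors with $1\le\|x_v\|^2\le2$. Suppose that the squared distances $d$ among these vectors and the origin satisfy the triangle inequality. For every $M\ge2$ there is $\sigma\ge1/\poly(n,M)$ such that we can sample, in time $\poly(n,M)$, a set $R\subseteq X$ with the following properties for all $u,v\in X$.
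\begin{enumerate}
\item $\Pr[v\in R]=\sigma\|x_v\|^2$.
\item If $d(u,v)\ge\frac12\min\{\|x_u\|^2,\|x_v\|^2\}$, then $\Pr[u\in R\mid v\in R]\le1/M$.
\item $R$ separates $u$ from $v$ with probability at most $O(\sqrt{\log n\log M})\,\sigma\,d(u,v)$.
\end{enumerate}
\end{theorem}

Let $\val(U)$ be the sum of $q_h(U)$ over those $h$ for which $q_h(U)\le6$.

\begin{lemma}\label{lem:round}
There is $\alpha_0=O(\log^{3/4}n+\sqrt{\log n\log\gamma})$ with the following property. From a feasible solution of SDP$(q,\phi)$ we can find, in expected polynomial time, a set $U\subseteq V\setminus\{s\}$ with $\val(U)>0$ and $\partial(U)\le\alpha_0\phi\val(U)$.
\end{lemma}

\begin{proof}
Take the pieces of Corollary~\ref{cor:pieces}, and sample $R$ with $M=2+\max_im(U_i)$. Note that $\log M=O(\sqrt{\log n}+\log\gamma)$. Our candidates are the sets $U_i\cap R$.

Fix $h$, $i$ and $v\in U_i$. Call $u$ \emph{near} if $d(u,v)<\frac12\min\{\|x_u\|^2,\|x_v\|^2\}$. A near vertex has
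\[
2\ip{x_u}{x_v}=\|x_u\|^2+\|x_v\|^2-d(u,v)\ge\|x_v\|^2.
\]
By~\eqref{sdp:spread} and~\eqref{eq:basic}, the near vertices have total $q_h$-weight at most $2$. Given $v\in R$, each other vertex of $U_i$ lies in $R$ with probability at most $1/M$, and $q_h(U_i)\le M$. Thus $\E[q_h(U_i\cap R)\mid v\in R]\le3$. By Markov's inequality, $q_h(U_i\cap R)\le6$ with conditional probability at least $1/2$. Multiplying by $q_h(v)\Pr[v\in R]$ and summing over $h,i,v$ gives
\[
\E\sum_i\val(U_i\cap R)\ge\frac\sigma2\sum_im(U_i)\ge\frac{\sigma\mu}4.
\]

An edge leaving $U_i\cap R$ either leaves $U_i$ from an endpoint in $R$, or lies inside $U_i$ and is separated by $R$. By~\eqref{eq:X} and Corollary~\ref{cor:pieces},
\[
\E\sum_i\partial(U_i\cap R)\le2\sigma\sum_i\partial(U_i)+O(\sqrt{\log n\log M})\,\sigma\phi\mu\le\frac{\alpha_0\phi\sigma\mu}8
\]
for a suitable $\alpha_0$ of the stated order.

So the random variable $\sum_i\big(\val(U_i\cap R)-\partial(U_i\cap R)/(\alpha_0\phi)\big)$ has expectation at least $\sigma\mu/8$. It never exceeds $\mu$, and hence it is positive with probability at least $\sigma/8$. We resample $R$ until this happens, and we return a set whose term is positive.
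\end{proof}

\begin{corollary}\label{cor:sse}
Suppose that we are given a weighted graph and numbers $k\ge1$, $\phi>0$, such that some nonempty $S$ has $|S|\le k$ and $\partial(S)\le\phi|S|$. In expected polynomial time we can find a nonempty $U$ with $|U|\le6k$ and $\partial(U)\le O(\log^{3/4}n)\,\phi|U|$.
\end{corollary}

\begin{proof}
Add an isolated source, let $\gamma=1$ and $q_1\equiv1/k$, and apply Lemma~\ref{lem:round} to SDP$(q,k\phi)$.
\end{proof}

A cheap set for \rat{} may cover a group many times over. We guess by how much.

\begin{theorem}\label{thm:ratio}
\rat{} has an $O(\log^{3/4}n+\sqrt{\log n\log\gamma})$-approximate algorithm whose expected running time is $(\log_2n+2)^\gamma$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
Cap all entries of the vectors $a_h$ at $1$, which does not change $c$. For every choice of $K_1,\dots,K_\gamma\in\{1,2,4,\dots,2^{\lceil\log_2n\rceil}\}$, put $q_h=a_h/K_h$ and solve SDP$(q,2\phi)$.

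If one of these programs is feasible, we return the set $U$ of Lemma~\ref{lem:round}. Since $q_h\le a_h$, we have $\val(U)\le6c(U)$. So $U$ is $12\alpha_0\phi$-cheap.

Otherwise we report that no $\phi$-cheap set exists. To see that this is correct, suppose that $S$ is $\phi$-cheap, and take the least $K_h$ with $K_h\ge a_h(S)$. Then $\frac12\min\{1,a_h(S)\}\le q_h(S)\le1$ for every $h$. Hence $m(S)\ge c(S)/2$, and SDP$(q,2\phi)$ is feasible by Observation~\ref{obs:relax}.
\end{proof}

\section{Achieving Demographic Fairness}\label{sec:dem}

\subsection{Solving \dem{} for Few Groups}

When $\log\gamma=O(\sqrt{\log n})$, the ratio in Theorem~\ref{thm:ratio} is $O(\log^{3/4}n)$. Together with Lemma~\ref{lem:red}, this gives our main result.

\begin{theorem}\label{thm:main}
For $\log\gamma=O(\sqrt{\log n})$, \dem{} has an $O(\log^{3/4}n\cdot\log\gamma)$-approximation algorithm whose expected running time is $(\log_2n+2)^\gamma$ times a polynomial in the input size. This is polynomial for $\gamma=O(\log n/\log\log n)$. In particular, we get an $O(\log^{3/4}n)$-approximation for every constant $\gamma$, and for \sbm{}.
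\end{theorem}

\subsection{Solving \dem{} for Any Number of Groups}

We begin with the bicriteria guarantee.

\begin{theorem}\label{thm:bi}
Let $\epsilon\in(0,1)$ and $\rho=1+\frac{1-f}{\epsilon f}$. Then \dem{} has a deterministic polynomial-time $(\rho,1-\epsilon)$-bicriteria algorithm.
\end{theorem}

\begin{proof}
Minimize $\partial(y)$ over all $y\in[0,1]^V$ with $y_s=0$ and $y(V_h)\ge f_hn_h$ for every $h$. This is a linear program of value at most $OPT$. Lemma~\ref{lem:thr} with $\theta=1/\rho$ gives a set $A$ of cost at most $\rho\cdot OPT$. Suppose that $|A\cap V_h|<(1-\epsilon)f_hn_h$. Then $V_h\setminus A$ is nonempty, and $y_v<\theta$ on it. So
\[
f_h\le\frac{y(V_h)}{n_h}<\theta+(1-\theta)\frac{|A\cap V_h|}{n_h}\le\theta+(1-\theta)(1-\epsilon)f_h.
\]
This rearranges to $\rho<1+\frac{1-f_h}{\epsilon f_h}$, which contradicts $f_h\ge f$.
\end{proof}

For a true approximation we solve \rat{} with R\"acke's trees, in the form stated in~\cite{DSTV}.

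\begin{lemma}[\cite{Racke}]\label{lem:racke}
We can efficiently compute weighted trees on the vertex set $V$, with cut functions $\partial_1,\dots,\partial_k$, such that every $S\subseteq V$ satisfies $\partial(S)\le\min_i\partial_i(S)\le\alpha_1\partial(S)$, where $\alpha_1=O(\log n)$.
\end{lemma}

\begin{theorem}\label{thm:any}
\dem{} has a polynomial-time $O(\log n\log\gamma)$-approximation algorithm.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:red}, it suffices to give an $\alpha_1$-approximate algorithm for \rat{}. Root each tree at $s$. For a tree edge $e$, let $S_e$ be the set of vertices below it. Then $\partial(S_e)$ is at most the weight of $e$. Suppose that $S$ is $\phi$-cheap, and take a tree with $\partial_i(S)\le\alpha_1\partial(S)$. The sets $S_e$, for the edges $e$ of this tree that leave $S$, cover $S$. Since $c$ is monotone and subadditive,
\[
\sum_e\partial(S_e)\le\alpha_1\phi\,c(S)\qquad\text{and}\qquad\sum_ec(S_e)\ge c(S)>0.
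\]
So one of them is $\alpha_1\phi$-cheap, and it is enough to test all the sets $S_e$ in all the trees.
\end{proof}

\subsubsection{Lower Bounds for Many Groups}

We first show that Theorem~\ref{thm:bi} is nearly optimal.

\begin{theorem}[\cite{DGKR}]\label{thm:dgkr}
For every $k\ge3$, it is NP-hard to approximate vertex cover in $k$-uniform hypergraphs within any constant less than $k-1$.
\end{theorem}

\begin{theorem}
Fix rationals $\epsilon,f\in(0,1)$ with $\rho=1+\frac{1-f}{\epsilon f}>3$, and a constant $\rho'<\rho-2$. Unless $\mathrm P=\mathrm{NP}$, \dem{} has no polynomial-time $(\rho',1-\epsilon)$-bicriteria algorithm, even on trees with $f_h=f$ for all $h$.
\end{theorem}

\begin{proof}
Let $k=\lceil\rho\rceil-1\ge3$, so that $\rho'<k-1$ and $(k-1)\epsilon f<1-f$. Choose a large integer $Q$ for which $fQ$ and $t=\epsilon fQ+1$ are integers, $t\le fQ$, and $(k-1)t\le(1-f)Q$.

Take a $k$-uniform hypergraph on $N$ vertices, and call an edge of cost $kN$ \emph{heavy}. For each vertex of the hypergraph, create a path of $t$ vertices with heavy edges, and join it to $s$ by one edge of cost $1$. Attach $fQ-t$ extra vertices to $s$ by edges of cost $0$, and $(1-f)Q-(k-1)t$ extra vertices by heavy edges. Each hyperedge defines a group, which consists of its $k$ paths and all the extra vertices. Every group has size $Q$.

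A vertex cover gives a feasible cut of the same cost, so $OPT\le N$ and the algorithm cuts no heavy edge. Its cut protects at least $(1-\epsilon)fQ=fQ-t+1$ vertices of each group, and so it protects a path from each group. This yields a $\rho'$-approximate vertex cover, contrary to Theorem~\ref{thm:dgkr}.
\end{proof}

For true approximations, the lower bound in~\cite{DSTV} is $\ln\gamma$, which leaves room for a ratio of $O(\log n+\log\gamma)$. We exclude this by taking a product of \textsc{Set Cover} with a unique game. The following is the gap form of \textsc{Set Cover} hardness, applied to a formula padded to length $N$.

\begin{theorem}[\cite{DS}]\label{thm:sc}
There is a constant $c_0$ with the following property. Given a 3SAT formula of length at most $N$, we can compute in time $\poly(N)$ an integer $k\ge1$ and a \textsc{Set Cover} instance with at most $N^{c_0}$ elements and at most $N^{c_0}$ sets. If the formula is satisfiable, there is a cover with at most $k$ sets. Otherwise every cover has at least $k\ln N/c_0$ sets.
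\end{theorem}

A \emph{unique game} consists of a loopless multigraph $(Z,D)$, an alphabet $\Sigma$, and a permutation $\pi_e$ of $\Sigma$ for each constraint $e=(z,z')\in D$. A labeling of $Z$ satisfies $e$ if $\pi_e$ maps the label of $z$ to the label of $z'$. The \emph{value} of the game is the largest fraction of constraints that a labeling satisfies. The Unique Games Conjecture~\cite{Khot} says that for every $\eta>0$ there is a polynomial-time reduction from 3SAT to unique games over a fixed alphabet, under which satisfiable formulas get value at least $1-\eta$ and unsatisfiable ones get value at most $\eta$. A proof was recently announced~\cite{OpenAI}. We keep the conjecture as an explicit hypothesis.

\begin{theorem}\label{thm:sum}
Assume the Unique Games Conjecture and $\mathrm P\ne\mathrm{NP}$. Then \dem{} has no polynomial-time $O(\log n+\log\gamma)$-approximation, even when each group requires one vertex.
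\end{theorem}

\begin{proof}
Fix a rational $\epsilon\in(0,1)$ and let $\eta=\epsilon^2/4$. Given a formula, construct its unique game. Then apply Theorem~\ref{thm:sc} to the same formula, with $N$ the larger of its length and $|Z||\Sigma|$.

Our graph has the source $s$ and a vertex $(j,z,a)$ for every set $j$, every $z\in Z$ and every $a\in\Sigma$. We join $(j,z,a)$ to $s$ by an edge of cost $\epsilon\deg(z)/(2|D|)$. For every constraint $e=(z,z')$, we join $(j,z,a)$ to $(j,z',\pi_e(a))$ by an edge of cost $1/|D|$. For every element $i$ and every $z\in Z$ there is a group, consisting of the vertices $(j,z,a)$ for which set $j$ contains $i$. It requires one vertex. Note that $n,\gamma\le N^{c_0+1}+1$.

Suppose that the formula is satisfiable. Take a cover with at most $k$ sets and a labeling $(a_z)$ of value at least $1-\eta$. The vertices $(j,z,a_z)$ with $j$ in the cover form a feasible solution of cost at most $k(\epsilon+2\eta)\le2\epsilon k$.

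Suppose that the formula is unsatisfiable, and let $K=k\ln N/c_0$. Assume for a contradiction that a feasible $S$ has $\partial(S)\le K/8$. Let $L_j(z)=\{a:(j,z,a)\in S\}$ and $t_z=\sum_j|L_j(z)|$. Let $b_e$ be the number of edges of $\delta(S)$ created by the constraint $e$. Then $\partial(S)$ is the average of $b_e+\epsilon(t_z+t_{z'})/2$ over all $e=(z,z')\in D$. By Markov's inequality, at least half of the constraints satisfy
\begin{equation}\label{eq:good}
b_e+\epsilon(t_z+t_{z'})\le K/2.
\end{equation}

We now label the game by min-wise sampling~\cite{Broder}. Order the sets uniformly at random, and let $I(z)=\{j:1\le|L_j(z)|\le1/\epsilon\}$. Each $z$ takes the first $j\in I(z)$ and picks a uniformly random label from $L_j(z)$. If $I(z)$ is empty, its label is arbitrary.

Consider a constraint that satisfies~\eqref{eq:good}. The sets $j$ with $L_j(z)\ne\emptyset$ form a cover, so there are at least $K$ of them. At most $b_e$ of them have $\pi_e(L_j(z))\ne L_j(z')$, and at most $\epsilon t_z$ have $|L_j(z)|>1/\epsilon$. So at least $K/2$ sets $j\in I(z)\cap I(z')$ have $\pi_e(L_j(z))=L_j(z')$. Moreover, $|I(z)\cup I(z')|\le t_z+t_{z'}\le K/(2\epsilon)$. With probability at least $\epsilon$, one of these sets comes first in $I(z)\cup I(z')$, and in that case $e$ is satisfied with probability at least $\epsilon$. The game therefore has value at least $\epsilon^2/2>\eta$, a contradiction.

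The optima in the two cases differ by a factor of at least $\ln N/(16c_0\epsilon)$. On the other hand, $\ln n+\ln\gamma\le2(c_0+2)\ln N$. The theorem follows because $c_0$ does not depend on $\epsilon$.
\end{proof}

\section{Achieving Individual Fairness}\label{sec:ind}

In this section $\alpha=O(\log^{3/4}n)$ is the ratio of Theorem~\ref{thm:ratio} for one vector. Let $\mathcal D^*$ be an optimal solution of \ind{}, viewed as a distribution over protected sets, and put $p_s=0$. We first take care of the target $T$ and of the vertices with large $p_v$.

\begin{lemma}\label{lem:base}
In expected polynomial time we can find $A\subseteq V\setminus\{s\}$ with $|A|\ge T$ and $\partial(A)=O(\alpha)\,OPT$, such that $p_v<1/2$ for all $v\notin A$.
\end{lemma}

\begin{proof}
The marginals $y$ of $\mathcal D^*$ satisfy $y\ge p$, and $\partial(y)\le OPT$ by convexity. By Lemma~\ref{lem:thr}, the cheapest set that contains $\{v:p_v\ge1/2\}$ and avoids $s$ costs at most $2\,OPT$. One minimum cut computation finds it. Every set in the support of $\mathcal D^*$ is feasible for \sbm{}, so Theorem~\ref{thm:main} finds a set of at least $T$ vertices and cost $O(\alpha)\,OPT$. Let $A$ be the union of the two sets.
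\end{proof}

For $B>0$, let $\mathcal U(B)$ be the family of sets $U$ with $A\subseteq U\subseteq V\setminus\{s\}$ and $\partial(U)\le\partial(A)+4\alpha B$.

\begin{lemma}\label{lem:sep}
Given $B>0$ and $a\in\mathbb Q^V_{\ge0}$, in expected polynomial time we can either find $U\in\mathcal U(B)$ with $a(U)\ge\sum_va_vp_v$, or conclude that $B<OPT$.
\end{lemma}

\begin{proof}
Let $r=\sum_{v\notin A}a_vp_v$ and start with $C=\emptyset$. While $a(C)<r$, solve \rat{} with $\phi=2B$ and the single vector $a'$ that equals $0$ on $A\cup C$ and $a/r$ elsewhere. Add to $C$ the vertices of the returned set that lie outside $A$.

Suppose that all calls succeed. As in Lemma~\ref{lem:greedy}, there are at most $n$ of them, and the coverages of the returned sets add up to at most $2$. So these sets cost at most $4\alpha B$ in total. Hence $U=A\cup C$ lies in $\mathcal U(B)$, and $a(U)\ge a(A)+r\ge\sum_va_vp_v$.

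It remains to show that no call fails when $B\ge OPT$. Since $p_v<1/2$ on $C$, at each call we have
\[
\E_{S\sim\mathcal D^*}[a'(S)]\ge\frac1r\sum_{v\notin A\cup C}a_vp_v\ge1-\frac{a(C)}{2r}>\frac12.
\]
So some $S$ in the support has coverage at least $1/2$ and cost at most $B$. This set is $2B$-cheap.
\end{proof}

We turn this routine into a distribution by the duality argument of~\cite{AAKZ}, which is also used in~\cite{DSTV}.

\begin{theorem}\label{thm:ind}
\ind{} has an $O(\log^{3/4}n)$-approximation algorithm that runs in expected polynomial time. It outputs an explicit distribution that satisfies all constraints exactly.
\end{theorem}

\begin{proof}
Fix $B$, and run the ellipsoid method on the following system in $(a,t)\in\mathbb R^V\times\mathbb R$:
\[
a\ge0,\qquad\sum_va_vp_v\ge t+1,\qquad a(U)\le t\quad\forall U\in\mathcal U(B).
\]
If a query point satisfies the first two conditions, then Lemma~\ref{lem:sep} either shows that $B<OPT$ or gives a violated constraint of the third kind. So unless we learn that $B<OPT$, we end with a family $\mathcal U'\subseteq\mathcal U(B)$ of polynomial size whose constraints already make the system infeasible~\cite{GLS}. By Farkas' lemma, some convex combination of the vectors $\one_U$, $U\in\mathcal U'$, is at least $p$ in every coordinate. We find it by linear programming and output it.

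We try $B=\min_ew_e$ and keep doubling, so we succeed for some $B\le2\,OPT$. Every set in the support contains $A$, and hence has at least $T$ vertices. Its cost is at most $\partial(A)+4\alpha B=O(\log^{3/4}n)\,OPT$.
\end{proof}

\end{document}
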